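# A short proof of local well-posedness for viscous heat-conducting fluids with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Fang proved local existence, uniqueness and a blow-up criterion for strong solutions of the three-dimensional full compressible Navier–Stokes equations, with vacuum and with coefficients depending on density and temperature. We give a short proof of the whole theorem. On a short time interval, all densities that can occur define equivalent energy norms, so the problem can be solved by a contraction in one fixed Hilbert space. A single Lipschitz estimate gives the bound on time derivatives, the contraction, and uniqueness.

## 1. Introduction

### 1.1 The theorem

Let $\Omega$ be $\mathbb R^3$, a half space, or a bounded or exterior domain with smooth boundary. Consider

$$
\begin{aligned}
\rho_t+\operatorname{div}(\rho u)&=0,\\
\rho(u_t+u\cdot\nabla u)-\operatorname{div}S+\nabla p&=\rho f,\\
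\rho c\,(\theta_t+u\cdot\nabla\theta)-\operatorname{div}(\kappa\nabla\theta)+\pi\operatorname{div}u&=Q+\rho h .
\end{aligned}\tag{1.1}
$$

Here $S=\mu(\nabla u+\nabla u^\top)+\lambda(\operatorname{div}u)I$ and $Q=S:\nabla u$. The last equation is the balance of the internal energy $e(\rho,\theta)$, written with $c=e_\theta$ and $\pi=p-\rho^2e_\rho$. We assume the following.

**(H)** The functions $c,\mu,\lambda,\kappa,p,\pi$ are $C^1$ in $(\rho,\theta)\in[0,\infty)^2$, with $c,\mu,\kappa>0$ and $3\lambda+2\mu\ge0$. On bounded sets,

$$|\mu_\theta|+|\lambda_\theta|+|\kappa_\theta|\le C\rho^{1/4},\qquad |p_\theta|+|\pi|+|\pi_\theta|\le C\rho^{1/2}.$$

This is implied by assumptions (1.7)–(1.11) of Zhang and Fang [13].

As in [13], no sign is imposed on $\theta_0$ or $h$, so the coefficients need a meaning for $\theta<0$. We evaluate them at $(\rho,\theta^+)$, where $\theta^+=\max(\theta,0)$. If they are given for all real $\theta$ and satisfy (H) there, they can instead be used as they are, with the same proof. For physical data the temperature stays nonnegative; see the final remark.

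Fix $3<q<6$ and constants $\rho^\infty,\theta_b,\theta^\infty\ge0$, with $\theta_b=\theta^\infty$ for the half space. Fix a smooth function $\theta_c$ equal to $\theta_b$ near $\partial\Omega$ and to $\theta^\infty$ outside a ball. Write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and set

$$D^{k,r}=\{v\in L^1_{\rm loc}:\nabla^kv\in L^r\},\qquad D^k=D^{k,2},$$

$$D^1_0=\{v\in L^6\cap D^1:v|_{\partial\Omega}=0\},\qquad W=L^6\cap D^1\cap D^{1,q}.$$

**Theorem** ([13, Theorem 1.1]). *Assume (H) and*

$$\rho_0\ge0,\qquad \rho_0-\rho^\infty\in W,\qquad (u_0,\theta_0-\theta_c)\in D^1_0\cap D^2,$$

$$(f,h)\in C([0,\infty);L^2)\cap L^2(0,\infty;L^q),\qquad (f_t,h_t)\in L^2(0,\infty;H^{-1}).$$

*Assume that at $t=0$, for some $g_1,g_2\in L^2$,*

$$-\operatorname{div}(\kappa\nabla\theta)-Q=\sqrt\rho\,g_1,\qquad -\operatorname{div}S+\nabla p=\sqrt\rho\,g_2.\tag{1.2}$$

*Then for some $T>0$ there is a unique solution of (1.1) with initial value $(\rho_0,u_0,\theta_0)$ such that*

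$$
\begin{gathered}
\rho-\rho^\infty\in C([0,T];W),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta-\theta_c)\in C([0,T];D^1_0\cap D^2)\cap L^2(0,T;D^{2,q}),\\
(u_t,\theta_t)\in L^2(0,T;D^1_0),\qquad \sqrt\rho\,(u_t,\theta_t)\in L^\infty(0,T;L^2).
\end{gathered}\tag{1.3}
$$

*If the maximal existence time $T^*$ is finite, then*

$$\limsup_{t\nearrow T^*}\Big(\|\rho-\rho^\infty\|_W+\|\theta-\theta_c\|_W+\|\nabla u\|_2+\|\sqrt\rho\,\theta_t\|_2+\int_0^t\|\nabla\theta_t\|_2^2\,ds\Big)=\infty.\tag{1.4}$$

The boundary conditions, the conditions at infinity, and strong convergence to the initial data are all contained in (1.3). In [13], the criterion has the stronger norm $\|\theta-\theta_c\|_{D^1_0\cap D^{1,6}}$ in place of $\|\theta-\theta_c\|_W$, so it follows from (1.4).

### 1.2 Previous work

Local strong solutions with vacuum were constructed for barotropic fluids by Salvi and Straškraba [12], Choe and Kim [4], and Cho, Choe and Kim [2]. Cho and Kim [3] treated heat-conducting polytropic fluids with constant coefficients. Zhang and Fang [13] extended their method to prove the theorem above, and I know of no other proof in this generality.

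Later papers [7, 8, 10, 11] weaken or remove the compatibility conditions when the coefficients are constant. In particular, Li and Zheng [11] remove both conditions, taking the Cho–Kim theorem as their starting point.

The proof in [13] has four stages.

1. The density is raised to $\rho_0+\delta$, and a linearized problem is solved by Galerkin approximation and exhaustion of the domain.
2. The velocity and temperature equations are differentiated in time and estimated term by term, through a hierarchy of constants $c_0,\dots,c_7$.
3. The limit $\delta\to0$ is taken, and uniqueness for the linearized problem is justified by cut-offs.
4. A second set of estimates shows that the iteration converges. The cases $\rho^\infty>0$ and $\rho^\infty=0$ need different norms and arguments.

### 1.3 What is new

The contribution of this paper is the proof, which rests on three points.

* **One norm serves for all densities** (§3). On $[0,T]$ the quantities $\int(|\nabla z|^2+T^{-1}\rho|z|^2)$ are uniformly equivalent, for all times and all iterates. This removes the distinctions between domains and between values of $\rho^\infty$. The factor $T^{-1}$ also makes lower-order terms small.
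* **The linear problem is solved directly with vacuum** (Lemma 3). It is a limit of linear ordinary differential equations in the resulting Hilbert space. The density is never raised, and there is no Galerkin scheme or exhaustion.
* **One Lipschitz estimate replaces both sets of nonlinear estimates** (Lemma 4). Applied at two times, it bounds the time derivative. Applied to two functions, it gives contraction and uniqueness.

We treat general $\theta_c$, whereas [13] writes out only $\theta_c=0$. We also do not need the Hölder condition on $p_\rho,p_\theta$, the growth conditions in $\theta$, or the vanishing of $e_{\theta\theta},e_{\rho\theta}$ at vacuum assumed there.

Several ingredients are borrowed. Contracting in a weak norm on a ball of a strong norm is classical; see Kato [9]. Regularization by the Riesz map is standard for degenerate evolution equations; see [5]. The $L^{3/2}$ estimate of density differences appears in [3, 13]. The coercivity computation in Lemma 1 is Feireisl's [6], as used in [13]. Inequality (2.2), the absorption of first-order terms in Lemma 1, and the outline of §6 follow [13].

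No result of these papers is assumed. Apart from textbook facts, we use only the local elliptic estimate (2.6) of Agmon, Douglis and Nirenberg.

## 2. Preliminaries

We have $\|z\|_6\le C\|\nabla z\|_2$ on $D^1_0$. By Morrey's inequality, $W$ is a Banach algebra of bounded, uniformly Hölder continuous functions vanishing at infinity. We use the Gagliardo–Nirenberg inequality in the form

$$\|\phi\|_m\le\varepsilon\|\nabla\phi\|_r+C_\varepsilon\|\phi\|_2
\qquad(r=2,\ 2\le m<6,\quad\text{or}\quad r=q,\ 2\le m\le\infty),\tag{2.1}$$

and Hölder's inequality in the form

$$\|\rho^{1/4}z\|_3\le\|\sqrt\rho\,z\|_2^{1/2}\|z\|_6^{1/2}.\tag{2.2}$$

Put $q^*=2q/(q-2)$, so that $1/q+1/q^*=1/2$ and $q^*<6$.

Let $w=(u,\theta)$, $w_c=(0,\theta_c)$ and $\mathbf f=(f,h)$. Superscripts $u$ and $\theta$ denote the two blocks of a vector in $\mathbb R^3\times\mathbb R$. The last two equations of (1.1) read

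$$Mw_t-\operatorname{div}(A\nabla w)=N,\qquad N:=\operatorname{div}P+B\nabla w+(0,Q)+\rho\mathbf f,\tag{2.3}$$

where

$$M=\rho\operatorname{diag}(1,1,1,c),\qquad A\nabla w=(S,\kappa\nabla\theta),\qquad P=(-pI,0),$$

$$B\nabla w=-M(u\cdot\nabla)w-(0,\pi\operatorname{div}u).$$

The coefficients $M,A,P,B$ are locally Lipschitz functions of $(\rho,w)$. A bar always denotes a difference, as in $\bar A=A_1-A_2$. Changing first $\rho$ and then $w$, we obtain from (H), on bounded sets,

$$
\begin{gathered}
C^{-1}\rho I\le M\le C\rho I,\qquad |B|\le C\rho^{1/2},\qquad |\bar M|\le C(|\bar\rho|+\rho_2|\bar w|),\\
|\bar A|\le C(|\bar\rho|+\rho_2^{1/4}|\bar w|),\qquad |\bar P|+|\bar B|\le C(|\bar\rho|+\rho_2^{1/2}|\bar w|).
\end{gathered}\tag{2.4}
$$

**Lemma 1.** *Let $L=-\Delta$, or let $L=-\operatorname{div}(A(\rho,\theta)\nabla\,\cdot\,)$ with $\rho\ge0$ and $\rho-\rho^\infty,\ \theta-\theta_c$ in a bounded subset of $W$. Let $z\in D^1_0$ and $r\in\{2,q\}$. Then $\langle Lz,z\rangle\ge C^{-1}\|\nabla z\|_2^2$. If $Lz\in L^2\cap L^r$, then*

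$$\|\nabla^2z\|_r\le C(\|Lz\|_r+\|\nabla z\|_2).\tag{2.5}$$

*The constant $C$ is uniform on the bounded subset.*

Since $L$ is block diagonal, the lemma applies to each block separately. Since $Lw_c$ is bounded in $L^2\cap L^q$, (2.5) also holds on $w_c+D^1_0$, with a constant added on the right.

*Proof.* For the velocity block $v$, the condition $3\lambda+2\mu\ge0$ and integration by parts give

$$\int S(\nabla v):\nabla v\ge\frac{\inf\mu}2\int\Big|\nabla v+\nabla v^\top-\frac23(\operatorname{div}v)I\Big|^2=\inf\mu\int\Big(|\nabla v|^2+\frac13(\operatorname{div}v)^2\Big).$$

Coercivity of the temperature block is clear.

The principal part $L'$ of $L$ has blocks $-\mu\Delta-(\lambda+\mu)\nabla\operatorname{div}$ and $-\kappa\Delta$. It is strongly elliptic, with bounded and uniformly continuous coefficients. For such operators the classical local estimate [1, §10] states that

$$\|\nabla^2z\|_{L^r(\Omega\cap U)}\le C\big(\|L'z\|_{L^r(\Omega\cap2U)}+\|z\|_{L^r(\Omega\cap2U)}\big)\tag{2.6}$$

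for $z\in W^{2,r}_{\rm loc}(\overline\Omega)$ vanishing on $\partial\Omega$. Here $U$ is a small ball whose double $2U$ either lies in $\Omega$ or is centred on $\partial\Omega$. The constant depends only on $r$, $\Omega$, the radius, and the ellipticity, bounds and modulus of continuity of the coefficients.

By Poincaré's inequality, after subtracting the mean on interior balls, we may replace $z$ by $\nabla z$ in the last term. Cover $\Omega$ by such balls, of two fixed radii and with bounded overlap of the doubles. Summing gives

$$\|\nabla^2z\|_r\le C(\|L'z\|_r+\|\nabla z\|_r).\tag{2.7}$$

Also $\|(L-L')z\|_r\le C\|\nabla A\|_q\|\nabla z\|_m$, with $m=q^*$ if $r=2$ and $m=\infty$ if $r=q$. Absorption by (2.1) proves (2.5) on the space $\mathcal X=D^1_0\cap D^2\cap D^{2,r}$.

It remains to show that $z\in\mathcal X$. Coercivity and the estimate just proved hold uniformly for the bounded operators

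$$\tau L-(1-\tau)\Delta:\ \mathcal X\to(D^1_0)^*\cap L^2\cap L^r,\qquad 0\le\tau\le1,$$

so these operators are uniformly bounded below. The Laplacian is onto, by Lax–Milgram, local regularity for Poisson's equation, and (2.7) with exponent $2$ and then $r$. By the method of continuity, $L$ is onto. Since $L$ is injective on $D^1_0$, we get $z\in\mathcal X$. ∎

## 3. One norm for all densities

Let $K$ bound the norms of the data in the theorem, including $\|(g_1,g_2)\|_2$, with the norms of $\mathbf f$ and $\mathbf f_t$ taken on $[0,1]$. In §§3–5, $0<T\le1$, and $C$ depends only on $K$ and the objects fixed in §1.1. We write $L^aY$ for $L^a(0,T;Y)$.

Call a velocity field $u$ *admissible* if

$$u\in C([0,T];W\cap D^1_0),\qquad \|\nabla u\|_{L^\infty L^2}\le K+1,\qquad \|\nabla u\|_{L^1W}\le1.$$

**Lemma 2.** *For admissible $u$, the continuity equation has a unique solution $\rho=\rho[u]\in\rho^\infty+C([0,T];W)$ with $\rho(0)=\rho_0$. It satisfies $\rho\ge0$, $\rho_t\in C([0,T];L^2\cap L^q)$, and*

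$$\|\rho-\rho^\infty\|_W+\|\rho_t\|_2\le C.\tag{3.1}$$

*For two admissible fields, let $\rho_i=\rho[u_i]$ and $\delta=\|\nabla\bar u\|_{L^1L^2}$. At every time, and for all $z\in D^1_0$,*

$$\|\bar\rho\|_2\le C\delta,\qquad \int|\bar\rho|\,|z|^2\le C\delta\int\big(|\nabla z|^2+\rho_2|z|^2\big).\tag{3.2}$$

*Proof.* The flow $X(t,\cdot)$ of $u$ consists of $C^1$ diffeomorphisms of $\overline\Omega$. Their gradients and those of their inverses are jointly continuous and bounded by $C$. Composition with $X(t,\cdot)^{\pm1}$ is therefore uniformly bounded on $L^r$ ($r<\infty$) and on $W$. It is strongly continuous in $t$, by density of $C_c$ in $L^r$ and the chain rule.

The continuity equation is equivalent to

$$\rho(t,X(t,y))=\rho_0(y)\exp\Big(-\int_0^t\operatorname{div}u(s,X(s,y))\,ds\Big).$$

The exponent belongs to $C([0,T];W)$ and has norm at most $C$. As $W$ is a Banach algebra, the claims about $\rho$ follow. Those about $\rho_t$ follow from $\rho_t=-u\cdot\nabla\rho-\rho\operatorname{div}u$ and $\|u\cdot\nabla\rho\|_2\le\|u\|_6\|\nabla\rho\|_3$.

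The difference of two densities satisfies

$$\bar\rho_t+u_2\cdot\nabla\bar\rho+\bar\rho\operatorname{div}u_1=-\bar u\cdot\nabla\rho_1-\rho_2\operatorname{div}\bar u.$$

Integrate along the trajectories of $u_2$, on which $\rho_2$ changes by at most a factor $C$. This gives

$$|\bar\rho|\le C(\alpha+\rho_2\beta),$$

where $\alpha$ and $\beta$ are the time integrals of $|\bar u||\nabla\rho_1|$ and $|\operatorname{div}\bar u|$ along the trajectory. Since $\nabla\rho_1$ is bounded in $L^2\cap L^3$,

$$\|\alpha\|_{3/2}+\|\alpha\|_2+\|\beta\|_2\le C\delta.$$

The first inequality of (3.2) follows. The second follows from (2.2) and

$$\int|\bar\rho||z|^2\le C\|\alpha\|_{3/2}\|z\|_6^2+C\|\beta\|_2\|\rho_2z\|_3\|z\|_6.\qquad∎$$

Define the Hilbert space

$$V=\{z\in D^1_0:\sqrt{\rho_0}\,z\in L^2\},\qquad \|z\|^2=\int\big(|\nabla z|^2+T^{-1}\rho_0|z|^2\big),$$

and write $\|\cdot\|_*$ for the norm of $V^*$. If $\chi_j=\chi(\cdot/j)$ is a standard cut-off, then $\chi_jz\to z$ in $V$, because $\|z\nabla\chi_j\|_2\le C\|z\|_{L^6(|x|>j)}$. Moreover $\chi_jz\in H^1_0$, and $H^1_0$ embeds continuously in $V$. Hence $C_c^\infty(\Omega)$ is dense in $V$, and $V^*\subset H^{-1}$.

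Now apply (3.2) to the pairs $(u,0)$ and $(0,u)$. Here $\rho[0]=\rho_0$ and $\delta\le CT$. We obtain the key fact: **for every admissible $u$ and at every time, $\rho=\rho[u]$ satisfies**

$$C^{-1}\|z\|^2\le\int\big(|\nabla z|^2+T^{-1}\rho|z|^2\big)\le C\|z\|^2\qquad(z\in D^1_0).\tag{3.3}$$

This includes the assertion that the three quantities are finite together. By (2.2),

$$\|\rho^{1/2}z\|_2\le CT^{1/2}\|z\|,\qquad \|\rho^{1/4}z\|_3\le CT^{1/4}\|z\|.\tag{3.4}$$

## 4. The linear and nonlinear estimates

### 4.1 The fixed-point set

For $R\ge1$ put

$$[v]=\|v_t\|_{L^2V}+\|\nabla^2v\|_{L^\infty L^2}+\|\nabla^2v\|_{L^2L^q},$$

$$\mathcal B=\big\{w=(u,\theta)\in w_0+H^1(0,T;V):\ w(0)=w_0,\ [u]\le R,\ [\theta]\le R^2\big\},$$

$$d(w_1,w_2)=R\|\bar u\|_{L^2V}+\|\bar\theta\|_{L^2V}.$$

The unequal weights account for $Q$, the only coupling that is not small for small $T$.

The space $(\mathcal B,d)$ is complete, by weak compactness and lower semicontinuity. It is nonempty for $R\ge C$. Indeed, take $w=w_0+\int_0^te^{s\Delta}\Delta w_0\,ds$, with the Dirichlet heat semigroup on $L^2$. Then $w_t=\Delta w=e^{t\Delta}\Delta w_0$ is bounded in $L^\infty L^2\cap L^2H^1_0$, and Lemma 1 gives $[w]\le C$.

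We shall choose $R$ first and then $T$. **Constants $C$ do not depend on $R$ or $T$.** The symbol $o(1)$ denotes a quantity bounded by a function of $(K,R,T)$ that tends to $0$ as $T\to0$. We always assume that $T$ is small in terms of $K$ and $R$.

Let $w\in\mathcal B$. For all $t$ and $s$,

$$\|\nabla w(t)-\nabla w(s)\|_2\le2R^2|t-s|^{1/2},\qquad \|\nabla^2w(t)\|_2\le2R^2.$$

Use (2.1), choosing first $\varepsilon$ and then $T$. For each fixed $m\in[2,6)$ we get

$$\nabla w\in C([0,T];L^m),\qquad \|\nabla(w-w_0)\|_{L^\infty L^m}=o(1),\qquad \|\nabla w\|_{L^2L^\infty}=o(1).\tag{4.1}$$

Hölder's inequality in time gives $\|\nabla u\|_{L^1W}=o(1)$. Thus $u$ is admissible, and we associate $\rho=\rho[u]$ with $w$. By (3.1), $\|\rho-\rho_0\|_2\le CT$, so (2.1) gives $\|\rho-\rho_0\|_\infty=o(1)$. Consequently, uniformly in time and for $m\in\{2,3,4,q,q^*\}$,

$$\|(\rho,w)\|_\infty+\|\nabla\rho\|_{L^2\cap L^q}+\|\nabla w\|_m\le C,\qquad \|A-A_0\|_\infty=o(1),\tag{4.2}$$

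where $A_0=A(\rho_0,\theta_0)$. With $L_0=-\operatorname{div}(A_0\nabla\,\cdot\,)$, equation (2.3) becomes

$$Mw_t+L_0w=F,\qquad F:=\operatorname{div}\big((A-A_0)\nabla w\big)+N.\tag{4.3}$$

### 4.2 The linear problem

**Lemma 3.** *Let $\rho$ and $M$ be associated with $w\in\mathcal B$. The following hold for each block separately.*

*(i) If $y\in H^1(0,T;V)$ and $y(0)=0$, then $\|y\|_{L^2V}\le C\|My_t+L_0y\|_{L^2V^*}$.*

*(ii) Let $\Phi\in H^1(0,T;V^*)$ and $\Phi(0)=\sqrt{\rho_0}\,g$ with $g\in L^2$. There is a unique $y\in H^1(0,T;V)$ with $y(0)=0$ and $My_t+L_0y=\Phi$. It satisfies*

$$\|y_t\|_{L^2V}+\|\sqrt\rho\,y_t\|_{L^\infty L^2}\le C\big(\|g\|_2+\|\Phi_t\|_{L^2V^*}\big).$$

*Proof.* By (3.3), multiplication by $M(t)$ is a bounded, symmetric, nonnegative operator $V\to V^*$. For $z\in C_c^\infty$, the continuity equation gives

$$\langle M_tz,z\rangle=2\int Mz\cdot(u\cdot\nabla)z+\int\rho\,(c_t+u\cdot\nabla c)\,|z^\theta|^2$$

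and $|c_t+u\cdot\nabla c|\le C(|\nabla w|+|\theta_t|)$. Hölder's inequality and (4.2) yield

$$|\langle M_tz,z\rangle|\le k(t)\|\sqrt\rho\,z\|_2\|\nabla z\|_2,\qquad k=C\big(1+\|\rho^{1/4}\theta_t\|_3\big).\tag{4.4}$$

By (3.4), $\|k\|_{L^2(0,T)}=o(1)$. By polarization and density, $M_t$ extends to $V$, (4.4) holds there, and $\|M(t)-M(s)\|_{V\to V^*}\le C\int_s^tk$.

Let $J:V\to V^*$ be the Riesz map, and put $M^\varepsilon=M+\varepsilon J$ for $\varepsilon\ge0$. For $z\in H^1(0,T;V)$, let $\Psi$ be either $M^\varepsilon z_t+L_0z$ or $(M^\varepsilon z)_t+L_0z$. Then

$$\frac d{dt}\langle M^\varepsilon z,z\rangle+2\langle L_0z,z\rangle=2\langle\Psi,z\rangle\pm\langle M_tz,z\rangle.$$

Put $E=\|\sqrt\rho\,z\|_{L^\infty L^2}+\|\nabla z\|_{L^2L^2}$ and $E_0^2=\langle M^\varepsilon z,z\rangle|_{t=0}$. By (3.3), $\|z\|_{L^2V}\le CE$. Integrating the identity gives

$$E^2\le CE_0^2+C\|\Psi\|_{L^2V^*}E+o(1)E^2,$$

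and hence

$$\|z\|_{L^2V}+\|\sqrt\rho\,z\|_{L^\infty L^2}\le C\big(E_0+\|\Psi\|_{L^2V^*}\big).\tag{4.5}$$

Taking $\varepsilon=0$ and $z=y$ proves (i), and with it the uniqueness in (ii).

For $\varepsilon>0$, $M^\varepsilon$ is invertible, with inverse of norm at most $1/\varepsilon$. Solve the linear ordinary differential equation

$$y_t=(M^\varepsilon)^{-1}(\Phi-L_0y),\qquad y(0)=0,$$

in $V$. The time regularity of $M$ and $\Phi$ shows that $z=y_t\in H^1(0,T;V)$, and $(M^\varepsilon z)_t+L_0z=\Phi_t$. At $t=0$,

$$E_0^2=\int\sqrt{\rho_0}\,g\cdot z(0)\le C\|g\|_2E_0.$$

So (4.5) gives the estimate in (ii), uniformly in $\varepsilon$. A weak limit in $H^1(0,T;V)$ as $\varepsilon\to0$ is the required solution. ∎

### 4.3 The right-hand side

**Lemma 4.** *(i) For $w\in\mathcal B$, $\ \|F\|_{L^\infty L^2}+\|F\|_{L^2L^q}\le C$.*

*(ii) Let the subscripts $1,2$ refer to two elements of $\mathcal B$, evaluated at times $t_1,t_2$. Put $n=1+\|\nabla w_2\|_\infty+\|\mathbf f_2\|_3$. Then*

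$$\|\bar F^u\|_*\le\Lambda,\qquad \|\bar F^\theta\|_*\le\Lambda+C\|\bar u\|,$$

*where*

$$\Lambda=o(1)\|\bar w\|+Cn\|\bar\rho\|_2+C\|\bar{\mathbf f}\|_{H^{-1}}.$$

*As a function of $t_2$, $n$ has norm at most $C$ in $L^2(0,T)$.*

*Proof.* (i) The function $G=|\nabla\rho|+|\nabla w|+|\nabla A_0|$ is bounded in $L^2\cap L^q$, and

$$|F|\le o(1)|\nabla^2w|+C(1+|\nabla w|)G+C|\mathbf f|.$$

Now use $\|\nabla w\|_{L^\infty L^{q^*}}+\|\nabla w\|_{L^2L^\infty}\le C$.

(ii) The bound on $n$ follows from (4.1). Let $\omega=|\bar A||\nabla w_2|+|\bar P|+|\bar B|$. By (2.4) and (3.4),

$$\|\omega\|_2\le Cn\|\bar\rho\|_2+C\|\rho_2^{1/4}\bar w\|_3\|\nabla w_2\|_6+C\|\rho_2^{1/2}\bar w\|_2\le Cn\|\bar\rho\|_2+o(1)\|\bar w\|.$$

Recall that $Q$ is the quadratic form of the velocity block of $A$. Subtracting the two expressions for $F$, we find for $\phi\in C_c^\infty$ that

$$
\begin{aligned}
|\langle\bar F,\phi\rangle|\le{}&C\int\big(|A_1-A_0||\nabla\bar w|+\omega\big)|\nabla\phi|+|\langle\bar{\mathbf f},\rho_1\phi\rangle|\\
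&+C\int\big(\omega|\nabla w_2|+|\bar\rho||\mathbf f_2|+\rho_1^{1/2}|\nabla\bar w|\big)|\phi|\\
&+C\int\big(|\nabla u_1|+|\nabla u_2|\big)|\nabla\bar u||\phi^\theta|.
\end{aligned}
$$

By (4.2) and (3.4),

$$\|A_1-A_0\|_\infty=o(1),\qquad \|\nabla w_i\|_3\le C,$$

$$\|\rho_1^{1/2}\phi\|_2\le o(1)\|\phi\|,\qquad \|\phi\|_6+\|\rho_1\phi\|_{H^1}\le C\|\phi\|.$$

Hölder's inequality, with exponents $(2,2)$ or $(2,3,6)$, now bounds the first two lines by $\Lambda\|\phi\|$. The last line is at most $C\|\bar u\|\|\phi^\theta\|$. ∎

## 5. Existence and uniqueness

**Step 1: a map of $\mathcal B$ into itself.** Given $w\in\mathcal B$, form $\rho$, $M$ and $F$, and put $\Phi=F-L_0w_0$. By (1.2) and $|B|\le C\sqrt\rho$,

$$\Phi(0)=-\sqrt{\rho_0}\,(g_2,g_1)+B(\rho_0,w_0)\nabla w_0+\rho_0\mathbf f(0)=\sqrt{\rho_0}\,g,\qquad \|g\|_2\le C.$$

Apply Lemma 4(ii) to $w$ at the times $t+\tau$ and $t$. By (3.1), $\|\bar\rho\|_2\le C\tau$. Dividing by $\tau$ and taking $L^2$ norms in $t$ bounds the difference quotients of $\Phi$. Hence

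$$\|\Phi^u_t\|_{L^2V^*}\le C,\qquad \|\Phi^\theta_t\|_{L^2V^*}\le CR.$$

Since $\Phi$ is continuous on $[0,T]$ with values in distributions, $\Phi(t)=\Phi(0)+\int_0^t\Phi_t$. Thus Lemma 3(ii) applies. It gives a unique $\hat w\in w_0+H^1(0,T;V)$ with

$$M\hat w_t+L_0\hat w=F,\qquad \hat w(0)=w_0,$$

and

$$\|\hat u_t\|_{L^2V}+\|\sqrt\rho\,\hat u_t\|_{L^\infty L^2}\le C,\qquad \|\hat\theta_t\|_{L^2V}+\|\sqrt\rho\,\hat\theta_t\|_{L^\infty L^2}\le CR.\tag{5.1}$$

Integration in time bounds $\nabla\hat u$ and $\nabla\hat\theta$ in $L^\infty L^2$ by $C$ and $CR$ respectively. Also $\|Mz\|_2\le C\|\sqrt\rho\,z\|_2$ and $\|Mz\|_q\le C\|z\|$. Apply Lemma 1 to each block of $L_0\hat w=F-M\hat w_t$ and use Lemma 4(i). This gives

$$[\hat u]\le C,\qquad [\hat\theta]\le CR.$$

So $\hat w\in\mathcal B$ if $R\ge C$.

**Step 2: contraction.** For $w_1,w_2\in\mathcal B$, put $y=\hat w_1-\hat w_2$ and $z=\partial_t\hat w_2$. Then

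$$M_1y_t+L_0y=\bar F-\bar Mz,\qquad y(0)=0.$$

In Lemma 2 we have $\delta\le T^{1/2}\|\bar u\|_{L^2V}$. By (2.4), the Cauchy–Schwarz inequality and (3.2)–(3.3),

$$\int|\bar M||z||\phi|\le C\delta\|z\|\|\phi\|+C\|\sqrt{\rho_2}\,z\|_2\|\rho_2^{1/4}\bar w\|_3\|\phi\|_6.$$

With (5.1) and (3.4), this gives $\|\bar Mz\|_{L^2V^*}\le o(1)\|\bar w\|_{L^2V}$.

Estimate $\bar F$ by Lemma 4(ii) at equal times, where $\bar{\mathbf f}=0$ and $\|\bar\rho\|_2\le C\delta$. Lemma 3(i) then yields

$$\|y^u\|_{L^2V}\le o(1)\|\bar w\|_{L^2V},\qquad \|y^\theta\|_{L^2V}\le o(1)\|\bar w\|_{L^2V}+C\|\bar u\|_{L^2V}.$$

Therefore

$$d(\hat w_1,\hat w_2)\le\big(C/R+o(1)\big)\,d(w_1,w_2).$$

For every $R\ge R_0(K)$ and every $T\le T_0(K,R)$, the map $w\mapsto\hat w$ thus has exactly one fixed point in $\mathcal B$. Together with $\rho[u]$, it solves (1.1). Taking $R=R_0(K)$ gives an existence time that depends only on $K$.

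**Step 3: continuity in $D^2$.** Lemma 2, the definition of $\mathcal B$ and (5.1) give all of (1.3) except $\nabla^2w\in C([0,T];L^2)$.

Let $Z=Mw_t$. Since $\nabla M$ is bounded in $L^3$, we have $Z\in L^2H^1_0$. Also

$$Z=\Phi-L_0(w-w_0)\in H^1(0,T;H^{-1}).$$

The standard embedding $L^2H^1_0\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$ shows that $Z$ is continuous in $L^2$.

By Lemma 2, (4.1) and the chain rule, $N$ is continuous in $L^2$, $A$ in $L^\infty$, and $\nabla A$ in $L^3$. Here $\nabla\theta^+$ inherits continuity in time from $\nabla\theta$, because $\nabla\theta=0$ almost everywhere on $\{\theta=0\}$.

Let $L(t)=-\operatorname{div}(A(t)\nabla\,\cdot\,)$. Then $L(t)w(t)=N(t)-Z(t)$ is continuous in $L^2$. Since $\nabla w$ is bounded in $H^1$,

$$L(t)\big(w(t)-w(s)\big)=L(t)w(t)-L(s)w(s)+\operatorname{div}\big((A(t)-A(s))\nabla w(s)\big)\longrightarrow0$$

in $L^2$ as $t\to s$. Lemma 1 gives the required continuity.

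**Step 4: restarting and uniqueness.** Any solution in the class (1.3) satisfies (1.2) at every time. Indeed, by (2.3) it does so for almost every $t$, with

$$\|(g_1,g_2)(t)\|_2\le C'\big(\|\sqrt\rho\,w_t\|_2+\|\nabla w\|_2+\|\mathbf f\|_2\big),\tag{5.2}$$

where $C'$ depends only on a bound for $\|(\rho,w)\|_\infty$. The left sides of (1.2) are continuous in time as distributions, and $\sqrt\rho$ is continuous in $L^\infty$. Taking weak $L^2$ limits of $(g_1,g_2)(t)$ gives (1.2) at every time, with the essential supremum of (5.2) as a bound. So the construction can be restarted at any time.

Now take two solutions in the class (1.3) with the same data. For small $T$ their velocities are admissible, and so $\rho_i=\rho[u_i]$. By (3.3),

$$\|\partial_tw_i\|_{L^2V}\le C\big(\|\nabla\partial_tw_i\|_{L^2L^2}+\|\sqrt{\rho_i}\,\partial_tw_i\|_{L^\infty L^2}\big).$$

Thus $[w_i]$ stays bounded as $T\to0$. For $R$ large and then $T$ small, both solutions lie in $\mathcal B$ and are fixed points of the contraction. They therefore agree near $t=0$. Restarting at the last time up to which they agree proves uniqueness on their whole common interval.

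## 6. The blow-up criterion

Suppose that $T^*<\infty$ and that the quantity in (1.4) is bounded on $[0,T^*)$. Constants may now depend on this bound, on $T^*$ and on the data. Then $\rho$ and $\theta$ are bounded, Lemma 1 applies uniformly to $L(t)$, and

$$\|u\|_6+\|\rho_t\|_2+\|p_t\|_2+\|\nabla p\|_{L^2\cap L^q}\le C.$$

For $p_t$ we used $|p_t|\le C(|\rho_t|+\sqrt\rho\,|\theta_t|)$. Put

$$a^2=1+\int\rho|u_t|^2,\qquad b=\|\nabla u_t\|_2.$$

Apply Lemma 1 to the momentum equation with $r=2$ and $r=q$. The term $\|u\cdot\nabla u\|_r\le C\|\nabla u\|_{6r/(6-r)}$ is absorbed by (2.1). We obtain $\|\nabla^2u\|_2\le Ca$ and $\|\nabla^2u\|_q\le C(a+b+\|f\|_q)$. Using (2.1) once more,

$$\|\nabla u\|_{H^1}\le Ca,\qquad \|\nabla u\|_\infty\le\varepsilon b+C_\varepsilon(a+\|f\|_q).\tag{6.1}$$

We next justify the energy identity for $z=u_t$. By Step 4, $(0,T^*)$ is covered by open intervals on which the solution is a fixed point as in §5. On each of them, $z\in L^2V$, and $\rho z$ is $H^1$ in time with values in $V^*$. With a subscript $\tau$ denoting translation in time,

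$$\int\rho_\tau|z_\tau|^2-\int\rho|z|^2=\langle\rho_\tau z_\tau-\rho z,\ z_\tau+z\rangle-\int(\rho_\tau-\rho)\,z\cdot z_\tau.$$

The form $\langle\rho_t\phi,\psi\rangle=\int\rho u\cdot\nabla(\phi\cdot\psi)$ is uniformly bounded on $V\times V$ on such an interval, and is continuous in $t$ for fixed $\phi,\psi$. We may therefore divide by $\tau$ and let $\tau\to0$. This shows that $a^2$ is locally absolutely continuous, with

$$\tfrac12(a^2)'=\langle(\rho u_t)_t,u_t\rangle-\int\rho\,(u\cdot\nabla u_t)\cdot u_t.$$

Insert the time derivative of the momentum equation. With $A$ now denoting the velocity block,

$$
\begin{aligned}
\tfrac12(a^2)'+\int A\nabla u_t:\nabla u_t={}&\int(p_tI-A_t\nabla u):\nabla u_t+\int\rho_t(f-u\cdot\nabla u)\cdot u_t\\
&-\int(u_t\cdot\nabla u+2u\cdot\nabla u_t)\cdot\rho u_t+\langle f_t,\rho u_t\rangle.
\end{aligned}
$$

We have

$$\|A_t\nabla u\|_2\le C\|\rho_t\|_2\|\nabla u\|_\infty+C\|\theta_t\|_6\|\nabla u\|_3,$$

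as well as $\|u\cdot\nabla u\|_3\le Ca$ and $\|\rho u_t\|_3\le Ca^{1/2}b^{1/2}$. The four terms on the right of the energy identity are thus bounded, in order, by

$$Cb\big(1+\|\nabla u\|_\infty+a\|\nabla\theta_t\|_2\big),\qquad Cb(\|f\|_3+a),\qquad Ca^{1/2}b^{3/2},\qquad C(a+b)\|f_t\|_{H^{-1}}.$$

Coercivity, (6.1) with $\varepsilon$ small, and Young's inequality give

$$(a^2)'\le C\big(1+\|\nabla\theta_t\|_2^2+\|f\|_q^2+\|f_t\|_{H^{-1}}^2\big)a^2.$$

The coefficient is integrable on $(0,T^*)$. By Gronwall's inequality $a$ is bounded, and by (6.1) so is $\|\nabla u\|_{H^1}$. The temperature equation then bounds $\operatorname{div}(\kappa\nabla\theta)$ in $L^2$, and Lemma 1 bounds $\|\nabla^2\theta\|_2$.

By Step 4, the hypotheses of the theorem hold at every $t_0<T^*$ with one constant $K$. The existence time depends only on $K$, so restarting close to $T^*$ extends the solution beyond $T^*$. This contradiction proves (1.4) and completes the proof of the theorem. ∎

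**Remark (sign of the temperature).** Suppose that $\theta_0\ge0$, $h\ge0$, and that the thermodynamic relation $\rho^2e_\rho=p-\theta p_\theta$ holds, so that $\pi=\theta p_\theta$. Let $\eta=\min(\theta,0)$. On the interval of §5 we have $|\eta|\le|\theta-\theta_0|$, so $\eta(t)\in V$. Also $\pi\eta=0$ and $Q\ge0$. Testing the temperature equation with $\eta$ and estimating as in (4.4) gives

$$\frac d{dt}\int\rho c\,\eta^2+2\int\kappa|\nabla\eta|^2\le\int\rho(c_t+u\cdot\nabla c)\eta^2\le k\|\sqrt\rho\,\eta\|_2\|\nabla\eta\|_2.$$

Young's and Gronwall's inequalities give $\eta=0$. By restarting, $\theta\ge0$ on $[0,T^*)$, so the convention for negative temperatures plays no role for such data.
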